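\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Degree of Rational Maps via a Chain of Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{MSC2020: Primary 13A30, 14E05. Secondary 13D02, 13H15.}

\begin{abstract}
We give a short proof of the Chardin--Hassanzadeh--Simis bound for the degree of a generically finite rational map in terms of equations of the Rees algebra. The proof follows one chain of prime ideals and needs neither prime avoidance nor general combinations of the equations. The original statement omits a non-vanishing hypothesis, without which it is false. We prove an unconditional inequality, over any field, which is the original bound whenever that hypothesis holds.
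\end{abstract}

\section*{Introduction}

Let $k$ be any field and let $X\subseteq\pp^n_k$ be a reduced and irreducible projective variety of dimension $t$, with homogeneous coordinate ring $R$. Suppose that forms $f_0,\ldots,f_m\in R$ of equal degree define a generically finite rational map
$$\Phi:X\dashrightarrow Y\subseteq\pp^m_k,$$
where $Y$ is the closed image. We wish to bound $\deg(\Phi)=[K(X):K(Y)]$.

Write the Rees algebra of the base ideal $(f_0,\ldots,f_m)$ as $R[y_0,\ldots,y_m]/J$. Suppose that $J$ is a minimal prime of an ideal generated by bihomogeneous elements $g_1,\ldots,g_r$, whose degrees with respect to the grading of $R$ are $d_1\geq\cdots\geq d_r\geq 1$. The main theorem of Chardin, Hassanzadeh and Simis \cite[Theorem 3.3]{CHS} asserts that
\begin{equation}\label{star}
\deg(\Phi)\leq d_1\cdots d_{t-1}\cdot d_r\cdot e(R).\tag{$*$}
\end{equation}
This extends bounds by syzygy degrees that were known for special base ideals (see, e.g., \cite{BCD}, \cite{CS}).

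Taken literally, the assertion is false, even for $X=\pp^t_{\mathbb C}$ (Example~\ref{Eone}). The last equation $g_r$ may vanish on all of $X\times_kY$, and then its degree says nothing about $\Phi$. The argument in \cite{CHS} tacitly assumes that the generic fiber of $X\times_kY\to Y$ is integral and that $g_r$ is nonzero on it. These assumptions enter through Lemma 2.5 and Lemma 2.2(2) of that paper.

Our Theorem~\ref{Tmain} needs neither assumption. Choose an irreducible component of $X\times_kY$ containing the graph of $\Phi$, and let $g_j$ be the last equation that does not vanish on it. Then $j\geq t$ and
$$\deg(\Phi)\leq d_1\cdots d_{t-1}\cdot d_j\cdot e(R).$$
Under the tacit assumptions one has $j=r$, so \eqref{star} is recovered in full wherever the original argument applies.

As in \cite{CHS}, we read $\deg(\Phi)$ as the multiplicity of the generic fiber of the Rees algebra. This idea also appears in \cite[Theorem 5.3]{KPU}; compare \cite[p.~251]{SUV}. The simplification lies in the estimate of that multiplicity. In \cite{CHS}, graded prime avoidance over an infinite field is used to replace the equations by general combinations, and a B\'ezout inequality then controls all components at once. That method is in the tradition of Masser and W\"ustholz (see \cite[\S5.3]{HHPS}). Here we keep the given equations and follow one component. We cut it by an equation that does not vanish on it, keep one piece through the point of interest, and repeat. No equation can be used twice, and the first may be chosen freely. These two observations account for the shape of \eqref{star}.

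Cutting components one equation at a time is a classical device, which underlies the B\'ezout inequalities of Heintz \cite{He} and Heintz--Schnorr \cite{HS}. The closest argument we know is the induction in the proof of \cite[Theorem 4.3]{AGP}, where all equations share one degree bound. We add to it only the bookkeeping just described.

Section 1 fixes the notation and lists the textbook facts we use. Section 2 contains the two lemmas on which the proof rests. Section 3 gives the theorem, its consequences, and two examples showing that the correction is needed.

\section{Preliminaries}\label{prelims}

We use the following standard facts; see \cite[Chapters 3, 10, 12 and 13]{Eis}. Let $C$ be a standard graded algebra over a field $E$, of dimension $s+1\geq1$.
\begin{itemize}
\item For $\nu\gg0$, $\dim_EC_\nu$ is a polynomial in $\nu$ of degree $s$. Its leading term is $e(C)\nu^s/s!$, which defines the multiplicity $e(C)$. Hence $e(C')\leq e(C)$ for every graded quotient $C'$ of the same dimension.
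\item The minimal primes of a homogeneous ideal of $C$ are homogeneous.
\item (Krull) If $C$ is a domain and $Q$ is a minimal prime of a nonzero principal ideal, then $\dim C/Q=s$.
\item (Noether) $C$ is a finite module over a polynomial subring in $s+1$ variables.
\end{itemize}

Keep $X,R,\Phi,Y$ as in the Introduction, and number the forms so that $f_0\neq0$. If $t=0$, then $\deg(\Phi)\leq[K(X):k]=e(R)$, so we assume $t\geq1$. Put $S=R[\yy]=R[y_0,\ldots,y_m]$. We call the degree inherited from $R$ the \emph{$\xx$-degree}. The ideal $J$ is the kernel of the $R$-algebra map
$$S\longrightarrow R[u],\qquad y_i\mapsto f_iu,$$
whose image is the Rees algebra. The prime $\fq=J\cap k[\yy]$ is the ideal of $Y$, and $\fq S$ defines $X\times_kY$. Set
$$B=k[\yy]/\fq=k[f_0u,\ldots,f_mu],\qquad E=\Frac(B),\qquad A=R\otimes_kE,\qquad P=JA.$$
Graded by $\xx$-degree, $A$ is a standard graded $E$-algebra with the same Hilbert function as $R$, and $P$ is a homogeneous ideal.

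The ring $A$ is the localization of $S/\fq S=R\otimes_kB$ at $B\setminus\{0\}$, and this set does not meet $J/\fq S$. Therefore extension and contraction give an inclusion-preserving bijection
\begin{equation}\label{corr}
\{\text{primes $\fp$ of $S$ with }\fq S\subseteq\fp\subseteq J\}\longleftrightarrow\{\text{primes of $A$ contained in }P\}.
\end{equation}
Moreover $A/P$ is the corresponding localization of the Rees algebra, namely the subring of $\Frac(R[u])$ generated by $E$ and $R$.

\section{Lemmata}

The first lemma computes the two ends of the chain of primes. Its first part is the known reduction mentioned above, for which we give a direct proof.

\begin{Lemma}\label{Lends}
With the above notation:
\begin{enumerate}[\rm(1)]
\item $\dim A/P=1$ and $e(A/P)=\deg(\Phi)$.
\item If $Q$ is a minimal prime of $A$, then $\dim A/Q=t+1$ and $e(A/Q)\leq e(R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
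(1) The element $v=f_0u$ is transcendental over $\Frac(R)$, and $E=K(Y)(v)$. Fix $0\neq\ell\in R_1$. Inside $\Frac(R[u])$, the spaces $\ell^{-\nu}(A/P)_\nu=E\cdot(R_\nu/\ell^{\nu})$ increase with $\nu$, and their union is the ring $E[R_1/\ell]$. The elements of $R_1/\ell$ generate the field $K(X)$ and are algebraic over $K(Y)$, so this ring is the field $K(X)(v)$. Hence, for $\nu\gg0$,
$$\dim_E(A/P)_\nu=[K(X)(v):K(Y)(v)]=\deg(\Phi).$$

(2) There is nothing to prove if $A$ is a domain. In general, let $T\subseteq R$ be a Noether normalization. Being finite and torsion-free, the $T$-module $R$ embeds in a free one. So $A$ is finite and torsion-free over $T_E=T\otimes_kE$. Since $Q$ consists of zero divisors, $Q\cap T_E=0$. Thus $\dim A/Q=\dim T_E=t+1=\dim A$, and $e(A/Q)\leq e(A)=e(R)$.
\end{proof}

The second lemma builds the chain. In it, $A$, $P$ and $t$ are arbitrary.

\begin{Lemma}\label{Lchain}
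Let $A$ be a standard graded algebra over a field $E$, and let $g_1,\ldots,g_r\in A$ be forms of degrees $d_1,\ldots,d_r$. Let $P$ be a minimal prime of $(g_1,\ldots,g_r)$ with $\dim A/P=1$, and let $Q\subseteq P$ be a homogeneous prime with $\dim A/Q=t+1$. Then there are distinct indices $i_1,\ldots,i_t$ such that $g_{i_1},\ldots,g_{i_t}\notin Q$ and
$$e(A/P)\leq d_{i_1}\cdots d_{i_t}\cdot e(A/Q).$$
If $t\geq1$, any index $i$ with $g_i\notin Q$ can be taken as $i_1$.
\end{Lemma}

\begin{proof}
We use induction on $t$. If $t=0$, then $Q=P$. If $t\geq1$, then $Q\neq P$, so by the minimality of $P$ some $g_i$ lies outside $Q$. Take any such $i$, and note that $d_i\geq1$ because $g_i$ is not a unit. Let $Q'\subseteq P$ be a minimal prime of $Q+(g_i)$. It is homogeneous, and $\dim A/Q'=t$ by Krull's theorem. As $g_i$ is a nonzerodivisor on $A/Q$,
$$\dim_E(A/Q')_\nu\leq\dim_E\bigl(A/(Q,g_i)\bigr)_\nu=\dim_E(A/Q)_\nu-\dim_E(A/Q)_{\nu-d_i}.$$
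Comparing the coefficients of $\nu^{t-1}$ gives $e(A/Q')\leq d_i\,e(A/Q)$.

Set $i_1=i$ and apply the induction hypothesis to $Q'$ to get $i_2,\ldots,i_t$. The corresponding forms lie outside $Q'$, which contains both $Q$ and $g_i$. So they lie outside $Q$, and their indices differ from $i$.
\end{proof}

\section{Upper bounds}

\subsection{Main theorem}

We return to the notation of Section~\ref{prelims}.

\begin{Theorem}\label{Tmain}
Let $\Phi:X\dashrightarrow Y\subseteq\pp^m_k$ be a generically finite rational map, where $X\subseteq\pp^n_k$ is reduced and irreducible of dimension $t\geq1$. Let $g_1,\ldots,g_r\in S$ be bihomogeneous of $\xx$-degrees $d_1\geq\cdots\geq d_r$, and suppose that $J$ is a minimal prime of $(g_1,\ldots,g_r)$. Let $\fp\subseteq J$ be a minimal prime of $\fq S$.

Then at least $t$ of the $g_i$ lie outside $\fp$, and if $g_j$ is the last of them,
$$\deg(\Phi)\leq d_1\cdots d_{t-1}\cdot d_j\cdot e(R).$$
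In particular, $\deg(\Phi)\leq d_1\cdots d_t\cdot e(R)$ always holds, and \eqref{star} holds if $g_r\notin\fp$.
\end{Theorem}

\begin{proof}
By \eqref{corr}, $P$ is a minimal prime of $(g_1,\ldots,g_r)A$, and $Q=\fp A$ is a minimal prime of $A$ contained in $P$. Also, the image of $g_i$ lies in $Q$ exactly when $g_i\in\fp$. By Lemma~\ref{Lends}, $\dim A/P=1$ and $\dim A/Q=t+1$, so Lemma~\ref{Lchain} applies. It shows first that at least $t$ of the $g_i$ lie outside $\fp$, whence $j\geq t$. Taking $i_1=j$, it gives distinct indices $i_2,\ldots,i_t$ with
$$\deg(\Phi)=e(A/P)\leq d_j\cdot d_{i_2}\cdots d_{i_t}\cdot e(A/Q)\leq d_j\cdot d_1\cdots d_{t-1}\cdot e(R).\qedhere$$
\end{proof}

\subsection{Consequences}

In the usual situations the condition $g_r\notin\fp$ is easy to check, or automatic. Note that $X$ is geometrically integral whenever $k$ is algebraically closed.

\begin{Corollary}\label{Ccases}
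Under the hypotheses of {\rm Theorem~\ref{Tmain}}, the bound \eqref{star} holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $A$ is a domain and $g_r$ is nonzero in $A$ {\rm(}the tacit assumptions of {\rm\cite{CHS})};
\item $Y=\pp^m_k$ and $g_r\neq0$;
\item $X$ is geometrically integral and $g_r\notin\fq S$;
\item $X$ is geometrically integral, $d_r\geq1$, and $g_r$ belongs to a minimal set of bihomogeneous generators of $J$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Since $S/\fq S=R\otimes_kB\subseteq A$, condition (a) says that $\fq S$ is prime and $g_r\notin\fq S$. So $\fp=\fq S$ and $j=r$. The other cases reduce to this one. In (b), $\fq=0$. In (c), $A$ is the homogeneous coordinate ring of the integral scheme $X\times_kE$. Finally, (d) implies (c): an element of $\fq S$ of positive $\xx$-degree lies in $R_1\fq S\subseteq R_1J$, so it is not a minimal generator of $J$.
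\end{proof}

We also obtain the syzygy bound of \cite[Corollary 3.5]{CHS} for geometrically integral $X$, without the assumption made there that the base ideal has grade at least two.

\begin{Corollary}\label{Csyz}
Let $X$ be geometrically integral and let $f_0,\ldots,f_m$ be linearly independent over $k$. Suppose that $r$ nonzero homogeneous syzygies of the $f_i$, with entries of degrees $d_1\geq\cdots\geq d_r$, generate a module of rank $m$. Then \eqref{star} holds.
\end{Corollary}

\begin{proof}
Regard the syzygies as elements $g_1,\ldots,g_r\in J$ that are linear in $\yy$. Over $L=\Frac(R)$ they span all linear forms vanishing at $(f_0,\ldots,f_m)$, so they generate $JL[\yy]$. As $J\cap R=0$, it follows that $J$ is a minimal prime of $(g_1,\ldots,g_r)$. Since $\fq$ contains no nonzero linear form, $g_r\notin\fq S$. Now apply Corollary~\ref{Ccases}(c).
\end{proof}

\subsection{The role of the index $j$}

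Both examples below satisfy all the stated hypotheses of \cite[Theorem 3.3]{CHS}. In checking this we use the fact that, once $f_0$ is inverted, $J$ is generated by the elements $y_i-(f_i/f_0)y_0$.

\begin{Example}\label{Eone}
Let $k$ be any field, let $a\geq2$, and let $\Phi:\pp^t_k\dashrightarrow\pp^{t+1}_k$ be given by
$$(x_0^{2a}:x_0^ax_1^a:\cdots:x_0^ax_t^a:x_1^{2a}).$$
Then $K(Y)=k\bigl((x_1/x_0)^a,\ldots,(x_t/x_0)^a\bigr)$, so $\deg(\Phi)=a^t$. Consider the elements
$$g_i=x_i^ay_0-x_0^ay_i\quad(1\leq i\leq t),\qquad g_{t+1}=x_0(y_0y_{t+1}-y_1^2)$$
of $J$. They generate $J$ after inverting $x_0y_0\notin J$, so $J$ is a minimal prime of the ideal they generate. They are even minimal generators of that ideal, and their $\xx$-degrees are $a,\ldots,a,1$. Thus \eqref{star} would read $a^t\leq a^{t-1}$, which is false. Here $g_{t+1}\in\fq S$ and $j=t$, and Theorem~\ref{Tmain} is an equality.
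\end{Example}

If $X$ is not geometrically integral, it is not enough to require $g_r\notin\fq S$.

\begin{Example}\label{Etwo}
Let $k=\mathbb R$ and $R=\mathbb R[x_0,x_1,x_2]/(x_0^2+x_1^2)$. This is a domain, with $t=1$ and $e(R)=2$. For $a\geq3$, let $\Phi$ be given by $(x_0^a:x_0^{a-1}x_1:x_2^a)$. With $z=x_2/x_0$ we have $K(X)=\mathbb C(z)$ and $K(Y)=\mathbb C(z^a)$, so $\deg(\Phi)=a$. The syzygies
$$g_1=x_2^ay_0-x_0^ay_2,\qquad g_2=x_1y_0-x_0y_1$$
generate $J$ after inverting $x_0$, and neither lies in $\fq S=(y_0^2+y_1^2)S$. Yet \eqref{star} would read $a\leq2$. Here $X\times_kY$ has two components, given by $x_1y_0=\pm x_0y_1$, and $g_2$ vanishes on the one containing the graph, so $j=1$. The base ideal has grade two, so \cite[Corollary 3.5]{CHS} also needs an extra hypothesis, such as the one in Corollary~\ref{Csyz}.
\end{Example}

\end{document}
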